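\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\hv}{\hat v}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Din}{D_{\rm in}}
\newcommand{\Dout}{D_{\rm out}}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[Stability of compressive boundary layers]
{The strong-layer limit and unconditional stability of compressive
isentropic Navier--Stokes boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costanzino, Humpherys, Nguyen, and Zumbrun proved that the Evans functions
of compressive boundary layers of the isentropic Navier--Stokes equations
converge in the strong-layer limit. They established stability in several
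limiting regimes and gave numerical evidence for it at intermediate
amplitudes when $\gamma\in[1,3]$. We give a short proof of their convergence
theorem, in which one Gronwall estimate replaces the fast/slow analysis of
the singular region. We then prove stability directly, by energy identities,
for every compressive inflow or outflow layer and every $\gamma\ge1$.
This needs no limiting argument, stability index, or numerical computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a viscous isentropic gas occupying a half-line,
\begin{equation}\label{NS}
\rho_t+(\rho u)_x=0,\qquad
(\rho u)_t+(\rho u^2+a_0\rho^\gamma)_x=u_{xx},
\end{equation}
where $a_0>0$ and $\gamma\ge1$. Density and velocity are both prescribed at
the boundary if gas enters there (\emph{inflow}), and velocity alone if it
leaves (\emph{outflow}). A \emph{boundary layer} is a stationary solution
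with a limit at infinity. It is \emph{compressive} if it is a piece of a
standing viscous shock. After rescaling, such a layer is described by two
specific volumes $0<v_+<v_0<1$: the shock runs from $1$ to $v_+$, and the
boundary cuts it at the value $v_0$.

Matsumura and Nishihara \cite{MN2} proved that expansive inflow layers are
stable at any amplitude. The compressive case was taken up by Costanzino,
Humpherys, Nguyen, and Zumbrun \cite{CHNZ}. Their main theorem
\cite[Theorem 3.2]{CHNZ} says that, as $v_+\to0$, the inflow and outflow
Evans functions converge to those of a pressureless gas. Its proof, adapted
from \cite{HLZ}, uses two block triangularizations, each constructed by a
contraction argument, followed by separate analyses of the slow and fast
modes and a matching step. Stability near parts of the boundary of the
parameter range \cite[Theorem 3.4, Corollary 3.9]{CHNZ} is then obtained
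with the help of high-frequency bounds, energy estimates for limiting
problems, stability of shocks, and the stability index of \cite{SZ}.
Intermediate parameters are treated numerically for $\gamma\in[1,3]$, and
the inflow limit $v_+\to1$ is left open.

Here we give direct proofs of both convergence and stability, each
independent of the other.

For convergence (Theorem \ref{conv}), we write the inflow Evans function as
a limit along the solution issuing from the boundary. The one singular
coefficient multiplies only the volume perturbation $v$. In the variable
$v/\hv$, where $\hv$ is the profile, its contribution decays at a uniform
exponential rate. A crude bound on the growth of solutions is then enough,
and the modes never have to be separated.

For stability (Theorem \ref{stab}), we exhibit quadratic forms that are
monotone along solutions of the eigenvalue equations: two in the outflow
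case and one in the inflow case. They apply at all parameter values, so that
\emph{every compressive layer is spectrally stable, for every $\gamma\ge1$.}
This contains the analytical stability results of \cite{CHNZ} for
compressive layers, proves their numerical conclusions, and settles the
case they left open.

\subsection{Discussion and open problems}
Several ingredients come from earlier work. The formulation of the problem
and the limiting Evans functions are those of \cite{CHNZ}. Writing an Evans
function as a transmission coefficient is standard; see \cite{PW}. Our
treatment of the regular region is the usual Volterra argument, as in
\cite{PZ}.

The unknown $H$ of Section \ref{stabsec} is the integrated form of the
effective velocity of Shelukhin and Bresch--Desjardins. Vasseur and Yao
\cite{VY} used that velocity to prove stability of shocks of any amplitude
on the whole line; see also \cite{HH}, and \cite{Ch} for a shock far from an
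impermeable wall. Identity \eqref{VY} below is their estimate in spectral
form. It does not by itself control the boundary terms of our two problems.
The inflow functional combines it with the multipliers of Matsumura and
Nishihara \cite{MN}, using weights in the spirit of Goodman \cite{Go}.
The outflow identity \eqref{G} and the inflow functional \eqref{Phi} appear
to be new, and we know of no earlier proof of Theorem \ref{stab}.

Nguyen and Zumbrun \cite{NZ} showed how to pass from the Evans condition to
nonlinear stability, and we do not repeat that step. Expansive outflow
layers are not considered here. For the full gas equations, Humpherys
\cite{Hu} has recently proved stability of strong shocks by an energy
estimate. It would be interesting to know how far the present identities
extend to that setting, where inflow layers can be unstable \cite{SZ}.

\section{Preliminaries}

We use the rescaled Lagrangian formulation of \eqref{NS} from
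\cite[Section 2]{CHNZ}. Primes denote $d/dx$, and subscripts $\pm$ denote
limits at $x=\pm\infty$.

\subsection{Stationary boundary layers}
Let $p(v)=av^{-\gamma}$ with $a=v_+^\gamma(1-v_+)/(1-v_+^\gamma)$. The
profile is the solution of
\begin{equation}\label{prof}
\hv'=\hv\,\big(\hv-1+p(\hv)-a\big),\qquad \hv(0)=v_0 .
\end{equation}
It decreases from $1$ to $v_+$. The inflow layer is its restriction to
$x\ge0$, and the outflow layer its restriction to $x\le0$. The pressureless
limit is included as the case $v_+=0$, $p\equiv0$, and is marked by a
superscript $0$. Set
\[
\rho=1/\hv,\qquad k=-\frac{dp}{dv}(\hv),\qquad K=k+\rho'>0 .
\]
Differentiating \eqref{prof}, we find
\begin{equation}\label{f}
f:=\hv''/\hv'=\hv(1-K)=2\hv-1-a-(\gamma-1)p(\hv).
\end{equation}
For $v_+>0$ put $p_+=p(v_+)=1-v_++a\in[1-v_+,1]$. Then
\begin{equation}\label{m}
\hv'=-\hv\,(m-1)(\hv-v_+),\qquad m:=\frac{p_+-p(\hv)}{\hv-v_+}.
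\end{equation}
Here $m$ is the mean over $[v_+,\hv]$ of the decreasing function $-dp/dv$,
and $m_-=1$. Hence
\[
k'>0,\qquad m'>0,\qquad k_-<1<m<k_+,\qquad f_+<0<f_-=1-\gamma a .
\]
In particular, $\hv$ approaches its limits at the exponential rates $f_\pm$.

\subsection{Eigenvalue equations}
The eigenvalue equations are
\begin{equation}\label{eig}
\lambda v+v'-u'=0,\qquad \lambda u+u'-(Kv)'=(\rho u')',
\end{equation}
with boundary conditions at $x=0$ given by
\begin{equation}\label{bc}
u=v=0\quad\text{(inflow)},\qquad
u=\frac{b}{\lambda+b}\,v\quad\text{(outflow)},
\end{equation}
where $b=-\hv'(0)>0$.\footnote{This is the value in \cite{CHNZ}. Retaining
the factor $1/v_0$ in their change of unknown gives $b=-\hv'(0)/v_0$
instead. All our proofs apply to either value.}
The outflow condition results from a change of unknown that introduces a
spurious eigenvalue at $\lambda=0$. With $z=u-v$ and $w=\rho u'+Kv-u$,
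equations \eqref{eig} become
\begin{equation}\label{sys}
W'=AW,\qquad
W=\begin{pmatrix}w\\z\\v\end{pmatrix},\qquad
A=\begin{pmatrix}0&\lambda&\lambda\\0&0&\lambda\\ \hv&\hv&f-\lambda\end{pmatrix}.
\end{equation}

\subsection{Preliminary estimates}

\begin{lemma}\label{roots}
Let $v_+>0$, $\re\lambda\ge0$, $\lambda\ne0$. Each of $A_\pm$ has one
eigenvalue $\mu_\pm$ of positive real part and two of negative real part.
Moreover, with $\zeta:=1+\lambda/\mu_+$,
\[
\re\mu_-\ge f_-,\qquad \re\zeta\ge\sqrt{k_+}\,.
\]
\end{lemma}

\begin{proof}
At either end the characteristic equation is
\begin{equation}\label{char}
(\lambda+\mu)^2=\mu^2\big(k+\rho(\lambda+\mu)\big).
\end{equation}
Clearly $\mu\ne0$. If $\mu$ were imaginary, \eqref{char} would be a
quadratic in $\lambda+\mu$ with positive coefficients, forcing
$\re\lambda<0$. So the roots may be counted at large real $\lambda$, where
their product is positive and their sum negative. This gives the first claim.

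Now let $s=\rho\re\mu>0$ and $Z=1+\lambda/\mu$. By \eqref{char},
$(\re Z)^2\ge\re Z^2\ge k+s$ and $Z-k/Z=\rho\mu$. The real part of the last
equation is $s=(1-k/|Z|^2)\re Z$. Thus $\re Z\ge\sqrt{k+s}$, and then
$s\ge s/\sqrt{k+s}$, that is, $k+s\ge1$. Both bounds follow.
\end{proof}

These quantities extend continuously to $\lambda=0$, where $\mu_-=f_-$,
$\mu_+=0$, and $\zeta=\sqrt{k_+}$. By continuity, the bound
$\re\mu_-\ge f_-$ persists at $\lambda=0$ and at $v_+=0$, and the other two
eigenvalues of $A_-$ have real part at most zero.

\subsection{Evans function formulation}
By \eqref{char}, a left eigenvector of $A_+$ for $\mu_+$ is
\begin{equation}\label{ell}
\ell=\Big(\frac1\zeta,\ 1,\ \frac{\lambda(1+1/\zeta)}{\lambda+\mu_+-f_+}\Big).
\end{equation}
For $v_+=0$ we take $\mu_+=0$ and $\ell^0=(0,1,\lambda/(\lambda+1))$. Let
$r$ be a right eigenvector of $A_-$ for the simple eigenvalue $\mu_-$,
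analytic in $\lambda$ and continuous in $(\lambda,v_+)$ up to $v_+=0$, for
instance the one given by Kato's ODE. Write $e_1=(1,0,0)^T$.

We use one standard fact, and only at fixed parameter values: if $A-A_\pm$
decays exponentially, then near $\pm\infty$ the system \eqref{sys} has a
fundamental matrix $(I+O(e^{-c|x|}))e^{A_\pm x}$ for some $c>0$ \cite{MeZ}.

The inflow Evans function is $\Din=\widetilde W(0)e_1$, where the row vector
$\widetilde W$ solves $\widetilde W'=-\widetilde WA$ and
$\widetilde W\sim e^{-\mu_+x}\ell$ at $+\infty$. The product $\widetilde WW$
is constant for every solution $W$ of \eqref{sys}, and $e^{-\mu_+x}W$ grows
at most polynomially. Therefore
\begin{equation}\label{Din}
\Din(\lambda)=\lim_{x\to+\infty}e^{-\mu_+x}\,\ell\,W(x),
\qquad\text{where } W(0)=e_1 .
\end{equation}
The outflow Evans function is
\begin{equation}\label{Dout}
\Dout(\lambda)=\Big(0,\ 1,\ \frac{\lambda}{\lambda+b}\Big)W(0),
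\qquad\text{where } W\sim e^{\mu_-x}r\text{ at }-\infty .
\end{equation}
The case $v_+=0$ defines $\Din^0$ and $\Dout^0$. Up to sign, these are the
four functions of \cite{CHNZ}; see Remark \ref{kato} on the normalization
of $\ell$. For $v_+>0$, their nonzero roots in $\re\lambda\ge0$ are the
values of $\lambda$ at which \eqref{eig}--\eqref{bc} has a nontrivial
exponentially decaying solution.

\section{Main results}

\subsection{The strong layer limit}
Fix $\gamma\ge1$, an arbitrarily small $\epsilon\in(0,1/4]$, and a compact
set $\Lambda\subset\{\re\lambda\ge0\}$. For $v_+<\epsilon\le v_0$, define
the displacement $\delta\ge0$ by $\hv(\delta)=\epsilon$.

\begin{theorem}[{\cite[Theorem 3.2]{CHNZ}}]\label{conv}
As $v_+\to0$, we have $\Din\to\Din^0$ and $\Dout\to\Dout^0$, uniformly for
$\lambda\in\Lambda$ and $\epsilon\le v_0\le1-\epsilon$. For $\Dout$ and for
$e^{(\mu_+-\mu_-)\delta}\Din$, the convergence is uniform on the whole range
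$\epsilon\le v_0<1$.
\end{theorem}

The factor in the last statement removes the exponential growth of $\Din$
as $\delta\to\infty$, whose rate depends on $v_+$.

\subsection{Stability}

\begin{theorem}\label{stab}
Let $\gamma\ge1$ and $0<v_+<v_0<1$. Then $\Din$ has no zero in
$\re\lambda\ge0$, and the only zero of $\Dout$ there is the spurious one at
$\lambda=0$, which is simple. Thus all compressive inflow and outflow layers
are spectrally stable.
\end{theorem}

\section{Proof of the convergence theorem}

Translate $x$ so that $\hv(0)=\epsilon$. The boundary is then at
$x=-\delta$. Throughout this section $\lambda\in\Lambda$ and
$0\le v_+\le v_1$ with $v_1$ small. Constants depend only on $\gamma$,
$\epsilon$, and $\Lambda$.

\subsection{The singular region}
For the solution of \eqref{sys} with $W(0)=\xi$, set
\[
\cT\xi=\lim_{x\to+\infty}e^{-\mu_+x}\ell\,W(x).
\]

\begin{lemma}\label{sing}
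The functionals $\cT$ are uniformly bounded, and $\cT\to\cT^0$ as $v_+\to0$,
uniformly on $\Lambda$.
\end{lemma}

\begin{proof}
Let $x\ge0$. For $v_+>0$ and $t=v_+/\hv$ we have
$\hv m=p_+(1-t^\gamma)/(1-t)$, so $1-v_+\le\hv m\le\gamma$. Hence
$\hv(m-1)\ge1/2$. Also $f-f_+=(2+(\gamma-1)m)(\hv-v_+)$ by \eqref{f}.
With \eqref{m}, this gives
\begin{equation}\label{decay}
0\le\hv-v_+\le e^{-x/2},\qquad \hv\,|f-f_+|\le Ce^{-x/2}.
\end{equation}
These bounds are evident for $v_+=0$.

In terms of $q=v/\hv$, the system \eqref{sys} reads
\[
z'=\lambda\hv q,\qquad w'=\lambda z+\lambda\hv q,\qquad
q'=w+z+\hv q-(\lambda+\hv k)q .
\]
The last term can only decrease $|q|$. So, with $R=\max_\Lambda|\lambda|$,
the norm $n=|q|+8|w|+8(1+8R)|z|$ satisfies $n'\le(\frac18+C\hv)n$ almost
everywhere. Since $\hv\le v_++e^{-x/2}$, Gronwall's inequality yields, for
$v_1$ small,
\begin{equation}\label{growth}
|w|+|z|+|q|\le Ce^{x/4}|\xi| .
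\end{equation}

As $v_+\to0$ we have $k_+=\gamma p_+/v_+\to\infty$. By Lemma \ref{roots},
$1/\zeta\to0$ and $\mu_+=\lambda/(\zeta-1)\to0$. Since $f_+\to-\gamma$,
\begin{equation}\label{elllim}
\ell\to\big(0,\ 1,\ \lambda/(\lambda+\gamma)\big)
\quad\text{uniformly on }\Lambda .
\end{equation}
In particular $\ell$ is bounded. Because $\ell A_+=\mu_+\ell$,
\[
\big(e^{-\mu_+x}\ell W\big)'
=e^{-\mu_+x}\ell_3\big[(\hv-v_+)(w+z)+\hv(f-f_+)\,q\big].
\]
By \eqref{decay}, \eqref{growth}, and $\re\mu_+\ge0$, it follows that
\begin{equation}\label{tail}
\big|\cT\xi-e^{-\mu_+L}\ell\,W(L)\big|\le Ce^{-L/4}|\xi|
\qquad(L\ge0,\ 0\le v_+\le v_1).
\end{equation}
The choice $L=0$ bounds $\cT$.

Now fix $L$. On $[0,L]$ we have $\hv\ge\epsilon e^{-L}$, so $A\to A^0$
uniformly and $W(L)\to W^0(L)$. The limit in \eqref{elllim} differs from
$\ell^0$ only in the third entry. That entry multiplies
$\hv^0(L)q^0(L)$, which is $O(e^{-L/4}|\xi|)$ by \eqref{decay} and
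\eqref{growth}. Thus
\[
\limsup_{v_+\to0}\ \sup_\Lambda|\cT-\cT^0|\le Ce^{-L/4}.
\]
Let $L\to\infty$.
\end{proof}

\subsection{The regular region}
For $x\le0$ we have $\hv\ge\epsilon$, so $k\to0$ uniformly as $v_+\to0$.
Since $0\le p(\hv)-a\le k(1-\hv)$, equation \eqref{prof} gives
\begin{equation}\label{ratio}
\frac{\hv'}{\hv(\hv-1)}\to1\quad\text{uniformly for }\epsilon\le\hv<1 .
\end{equation}
Hence $|A-A_-|\le Ce^{\epsilon x/2}$. Also, $\delta$ extends to a continuous
function of $(v_+,v_0)\in[0,v_1]\times[\epsilon,1]$ with values in
$[0,\infty]$.

By the spectral gap noted after Lemma \ref{roots}, the matrix
$S(t)=e^{(A_--\mu_-)t}$ converges at a uniform exponential rate to the
eigenprojection of $\mu_-$, which we call $S(\infty)$. For
$0\le d\le\infty$ and $-d\le x\le0$, let $Y(x;d,\xi)$ solve
\begin{equation}\label{volt}
Y(x)=S(x+d)\xi+\int_{-d}^xS(x-y)\big(A(y)-A_-\big)Y(y)\,dy .
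\end{equation}
For finite $d$, $e^{\mu_-(x+d)}Y$ is the solution of \eqref{sys} equal to
$\xi$ at $x=-d$. For $d=\infty$ and $\xi=r$, $e^{\mu_-x}Y$ is the solution
asymptotic to $e^{\mu_-x}r$, and we set $Y(-\infty;\infty,r)=r$.

\begin{lemma}\label{reg}
The vectors $Y_{\rm in}=Y(0;\delta,e_1)$ and
$Y_{\rm out}=Y(-\delta;\infty,r)$ are continuous in $(\lambda,v_+,v_0)$ on
the compact set $\Lambda\times[0,v_1]\times[\epsilon,1]$.
\end{lemma}

\begin{proof}
The kernel of \eqref{volt} is at most $Ce^{\epsilon y/2}$, so the $j$th term
of the Picard series is at most $C^{j+1}/j!$. Each term is continuous by
dominated convergence.
\end{proof}

\subsection{Convergence to $D^0$}

\begin{proof}[Proof of Theorem \ref{conv}]
Taking account of the translation, \eqref{Din} and \eqref{Dout} become
\begin{equation}\label{factor}
e^{(\mu_+-\mu_-)\delta}\Din=\cT\,Y_{\rm in},\qquad
\Dout=\Big(0,1,\frac{\lambda}{\lambda+b}\Big)Y_{\rm out}.
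\end{equation}
By Lemmas \ref{sing} and \ref{reg}, $\cT$, $Y_{\rm in}$, and $Y_{\rm out}$
are bounded and converge uniformly. By \eqref{ratio}, so does the remaining
factor, since
\[
\Big|\frac{\lambda}{\lambda+b}-\frac{\lambda}{\lambda+b^0}\Big|
\le\Big|\frac b{b^0}-1\Big| .
\]
For $v_0\le1-\epsilon$, the exponent $(\mu_+-\mu_-)\delta$ is bounded and
converges uniformly, so the exponential may be dropped.
\end{proof}

\begin{remark}[Convergence to the shock case]
The shock limits of \cite[Theorem 3.3]{CHNZ} follow from the same formulas.
The Evans function of the full shock is $\mathcal D=\cT Y(0;\infty,r)$.
Write $S(\infty)e_1=c(\lambda)r$. Then $c\ne0$, because a left eigenvector
of $A_-$ for $\mu_-\ne0$ cannot have first entry zero. So \eqref{factor}
gives
\[
c^{-1}e^{(\mu_+-\mu_-)\delta}\Din\to\mathcal D\quad\text{as }v_0\to1,
\]
uniformly for small $v_+$. For $v_+$ in a compact subset of $(0,1)$, center
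the profile at the value $(1+v_+)/2$. Then Lemma \ref{reg} holds with the
same proof, and we reach the same conclusion.

For $v_+=0$ and $v_0\to0$, the boundary lies at a point $x_0\to+\infty$.
The quantity $e^{\mu_-x_0}\Dout^0$ is the value at $x_0$ of
$z+\lambda v/(\lambda+b)$ on the solution $W\sim e^{\mu_-x}r$. It tends to
$\mathcal D^0$ by \eqref{tail}, since $v(x_0)=O(e^{-x_0/4})$.
\end{remark}

\begin{remark}\label{kato}
Our normalization $\ell_2=1$ gives the limit \eqref{elllim}, which is the
one used in the proof in \cite{CHNZ}. Kato's normalization replaces $\ell$
by $g\ell$, where $g(0)=1$ and $\dot g/g=-\dot\ell r_+/\ell r_+$. Here the
dot is $d/d\lambda$, and $r_+=(\zeta,1,1/(\zeta-1))^T$ is the right
eigenvector. Differentiating
$v_+\zeta^2=\gamma p_++\lambda\zeta/(\zeta-1)$, we find
\[
\frac{\dot g}{g}=\frac{\dot\zeta}{2\zeta}+o(1)\to\frac1{4(\gamma+\lambda)} .
\]
So Theorem \ref{conv} holds in that normalization as well, with $\Din^0$
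multiplied by the nonvanishing factor $(1+\lambda/\gamma)^{1/4}$.
\end{remark}

\section{Proof of the stability theorem}\label{stabsec}

From now on $v_+>0$ and the boundary is again at $x=0$. We write
$\sigma=\re\lambda\ge0$ and $\ip{y_1}{y_2}=\re(y_1\bar y_2)$.

\subsection{Integrated equations}
Suppose that $\lambda\ne0$ and that $W$ is an exponentially decaying
solution of \eqref{sys} satisfying one of the conditions \eqref{bc}. We
shall show that $W\equiv0$. Set
\[
U=w/\lambda,\qquad V=z/\lambda,\qquad H=U-\rho v .
\]
Then
\begin{equation}\label{int}
\begin{gathered}
V'=v,\qquad U'=u=\lambda V+v,\qquad u'=\hv(\lambda U+u-Kv),\\
H'=-\lambda H+kv .
\end{gathered}
\end{equation}
The last equation follows from the others, since $v'=u'-\lambda v$ and
$K=k+\rho'$. It is enough to prove $V\equiv0$, for then $v$, $u$, and $w$
vanish too. In both cases we use
\begin{equation}\label{Q}
Q:=\ip UV-\tfrac12|V|^2,\qquad Q'=\ip vU+\sigma|V|^2 .
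\end{equation}

\subsection{Nonvanishing of $\Dout$}
By \eqref{int} and \eqref{Q},
\begin{equation}\label{VY}
\Big(Q-\frac{|H|^2}{2k}\Big)'
=\rho|v|^2+\frac{k'}{2k^2}|H|^2+\sigma\Big(|V|^2+\frac{|H|^2}{k}\Big)\ge0 .
\end{equation}
Integrating from $-\infty$, we obtain $Q\ge0$. Hence
$\ip wz=|\lambda|^2\ip UV\ge0$ on $x\le0$.

Next let $G=|u|^2-|v|^2$. From $v'=u'-\lambda v$ we have
$G'=2\ip{u'}z+2\sigma|v|^2$. Substituting $u'=\hv(w+u-Kv)$ and using
\[
2\ip{u-Kv}{u-v}=(1-K)G+(1+K)|z|^2 ,
\]
we find
\begin{equation}\label{G}
G'-fG=\hv\big((1+K)|z|^2+2\ip wz\big)+2\sigma|v|^2\ge\hv|z|^2 .
\end{equation}
As $f=\hv''/\hv'$, this says that $(G/|\hv'|)'\ge\hv|z|^2/|\hv'|$.

At $-\infty$ we have $G=O(e^{2\re\mu_-x})$, while $|\hv'|$ is comparable to
$e^{f_-x}$. So $G/|\hv'|\to0$ by Lemma \ref{roots}. At $x=0$, condition
\eqref{bc} and $|b/(\lambda+b)|\le1$ give $G\le0$. Therefore $z\equiv0$,
that is, $V\equiv0$.

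\subsection{Nonvanishing of $\Din$}
At an inflow boundary $u=v=V=0$, but $H=U$ is unrestricted, and \eqref{VY}
leaves a boundary term of the wrong sign. We work instead with forms that
vanish on the boundary data. Their weights are
\[
\beta=\frac{\hv-v_+}{|\hv'|}=\frac{\rho}{m-1},\qquad
\theta=\frac{1+m}{1+k_+},\qquad
\eta=\theta\beta=\frac{\rho+2\beta}{1+k_+},
\]
\[
\kappa=\frac{1+k}{1+k_+},\qquad
\alpha_1=\frac{\beta_+}2+\int_x^\infty\hv(\beta-\eta)\,dy,\qquad
\alpha_2=\beta-\alpha_1 .
\]
The integral converges because $\theta\to1$ exponentially. All the weights
are bounded on $x\ge0$, and $\theta',\kappa'>0$. Differentiating
$|\hv'|\beta=\hv-v_+$ and $(1+k_+)|\hv'|\eta=\hv-v_++p_+-p(\hv)$, we obtain
\begin{equation}\label{wts}
\begin{aligned}
\beta'&=-f\beta-1,&\qquad \eta'&=-f\eta-\kappa,\\
\alpha_1'&=\hv(\eta-\beta),&\qquad \alpha_2'&=\hv(K\beta-\eta)-1 .
\end{aligned}
\end{equation}
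The first line and $\eta=\theta\beta$ also give $\kappa=\theta-\beta\theta'$.

\begin{lemma}\label{pos}
Let $J=(K+k)\alpha_2-\rho\alpha_2'$. Then $\alpha_1,\alpha_2\ge\eta/2>0$ and
$2\alpha_1J\ge\eta^2$.
\end{lemma}

\begin{proof}
By \eqref{m}, $\rho'=(m-1)(1-v_+/\hv)$. Thus
\[
\Delta:=m-K=1-k+(m-1)v_+/\hv .
\]
We claim that
\begin{equation}\label{Delta}
\Delta\le k_+-m\le k_+\Delta .
\end{equation}
Recall that $m$ is the mean of $-dp/dv$ over $[v_+,\hv]$. This function is
convex, so $m\le(k+k_+)/2$ and $\Delta\le m-k\le k_+-m$.

The function $(-dp/dv)^{-1/2}$ is a multiple of $v^{(\gamma+1)/2}$, so it is
also convex. Bounding it above by its chord and integrating gives
$m\ge\sqrt{kk_+}$. Put $s=\sqrt{k/k_+}=(v_+/\hv)^{(\gamma+1)/2}\le v_+/\hv$.
Then $ms\ge k$ and $m\ge sk_+$, so
\[
\Delta\ge1-k+(m-1)s\ge1-s\ge1-m/k_+ .
\]
This proves \eqref{Delta}.

By \eqref{wts}, $\beta'=-\hv\beta\Delta$ and
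$\alpha_1'=-\hv\beta(k_+-m)/(1+k_+)$. So the two halves of \eqref{Delta}
give, for $j=1$ and $j=2$ respectively,
\[
\alpha_j'\le\frac{\beta'}{1+k_+}\le\min\{0,\eta'/2\},
\]
where the last step uses $\Delta\ge0$ and $\rho'>0$. As $\alpha_j-\eta/2$
vanishes at $+\infty$, it follows that $\alpha_j\ge\eta/2$. One of the
$\alpha_j$ is at least $\beta/2$, so $4\alpha_1\alpha_2\ge\eta\beta$.
Finally, using $K\ge k$, $\alpha_2'\le0$, and $\rho'\beta\le\rho$,
\[
2\alpha_1J\ge4k\alpha_1\alpha_2-2\alpha_1\rho\alpha_2'
\ge\eta(k\beta-\rho\alpha_2')=\eta(\eta+\rho-\rho'\beta)\ge\eta^2 .
\qedhere
\]
\end{proof}

Now set $P=\ip uU$, $N=\ip vU$, $M=\ip uV$, and
\[
E=\tfrac12\hv\big(|U|^2-|H|^2\big)=N-\tfrac12\rho|v|^2 .
\]
From \eqref{int} and \eqref{Q}, using
$\ip{\lambda U}V=2\sigma\ip UV+N-P$ in the third line, we have
\begin{align*}
P'&=\hv(P-KN)+|u|^2+\sigma\hv|U|^2,\\
E'&=\hv(P-KN)+\tfrac12(K+k)|v|^2+\sigma\hv|H|^2,\\
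M'&=\hv(N-P)+fM+\ip uv+\sigma\hv\big(2\ip UV+K|V|^2\big),\\
Q'&=N+\sigma|V|^2,\\
\big(\tfrac12|V|^2\big)'&=M-\sigma|V|^2=\hv\ip{U-H}V .
\end{align*}
Define
\begin{equation}\label{Phi}
\Phi=\alpha_1P+\alpha_2E+\eta M+Q+\tfrac12\kappa|V|^2
-\sigma\theta\alpha_2|V|^2 .
\end{equation}
To differentiate $\Phi$, use the first expression for $(\frac12|V|^2)'$ in
the $\kappa$ term and the second in the last term. The coefficients of $P$,
$N$, and $M$ are then
\[
\alpha_1'+\hv(\beta-\eta),\qquad
\alpha_2'-\hv(K\beta-\eta)+1,\qquad
\eta'+f\eta+\kappa .
\]
All three vanish by \eqref{wts}. What remains is
\begin{equation}\label{Phiprime}
\Phi'=\alpha_1|u|^2+\eta\ip uv+\tfrac12J|v|^2+\tfrac12\kappa'|V|^2
+\sigma\mathcal E,
\end{equation}
where
\begin{align*}
\mathcal E&=\hv\big(\alpha_1|U|^2+\alpha_2|H|^2
+2\theta\ip{\alpha_1U+\alpha_2H}V\big)\\
&\qquad+\big(\hv K\eta+1-\kappa-(\theta\alpha_2)'\big)|V|^2\\
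&=\hv\alpha_1|U+\theta V|^2+\hv\alpha_2|H+\theta V|^2
+(1+\alpha_1\theta')|V|^2\ \ge0 .
\end{align*}
The second equality uses \eqref{wts} and $\kappa=\theta-\beta\theta'$.

By Lemma \ref{pos}, the first three terms of \eqref{Phiprime} have a
nonnegative sum. So $\Phi'\ge\frac12\kappa'|V|^2$. But $\Phi(0)=0$ by the
boundary conditions, and $\Phi(+\infty)=0$ by decay. Since $\kappa'>0$, we
conclude that $V\equiv0$.

\subsection{Behavior at the origin}

\begin{proof}[Proof of Theorem \ref{stab}]
We have excluded all roots $\lambda\ne0$ with $\re\lambda\ge0$. At
$\lambda=0$, the solution in \eqref{Din} has $w\equiv1$ and $z\equiv0$,
while $\mu_+=0$ and $\ell=(k_+^{-1/2},1,0)$. Hence
$\Din(0)=k_+^{-1/2}\ne0$.

For the solution in \eqref{Dout} we have
$z(0)=\lambda\int_{-\infty}^0v\,dx$. As $\lambda\to0$, $v$ converges with
uniform exponential decay to $c\hv'$ for some $c\ne0$. Therefore
\[
\frac{\Dout(\lambda)}{\lambda}=\int_{-\infty}^0v\,dx+\frac{v(0)}{\lambda+b}
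\ \longrightarrow\ c\Big(v_0-1+\frac{\hv'(0)}b\Big).
\]
Both $v_0-1$ and $\hv'(0)/b$ are negative, so the zero at the origin is
simple.
\end{proof}

\begin{thebibliography}{CHNZ}

\bibitem[Ch]{Ch} L. Chang, \emph{Stability of large amplitude viscous shock
wave for 1-D isentropic Navier--Stokes system in the half space},
arXiv:2103.15133.

\bibitem[CHNZ]{CHNZ} N. Costanzino, J. Humpherys, T. Nguyen, and K. Zumbrun,
\emph{Spectral stability of noncharacteristic isentropic Navier--Stokes
boundary layers}, arXiv:0706.3415. Statement numbers refer to the version of
June 2007.

\bibitem[Go]{Go} J. Goodman, \emph{Nonlinear asymptotic stability of viscous
shock profiles for conservation laws}, Arch. Rational Mech. Anal. 95 (1986),
325--344.

\bibitem[HH]{HH} L. He and F. Huang, \emph{Nonlinear stability of large
amplitude viscous shock wave for general viscous gas}, arXiv:1910.08939.

\bibitem[Hu]{Hu} J. Humpherys, \emph{Spectral stability for strong ideal-gas
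shock layers}, arXiv:2610.22660.

\bibitem[HLZ]{HLZ} J. Humpherys, O. Lafitte, and K. Zumbrun, \emph{Stability
of isentropic viscous shock profiles in the high-Mach number limit},
arXiv:0705.4244.

\bibitem[MN1]{MN} A. Matsumura and K. Nishihara, \emph{On the stability of
travelling wave solutions of a one-dimensional model system for compressible
viscous gas}, Japan J. Appl. Math. 2 (1985), 17--25.

\bibitem[MN2]{MN2} A. Matsumura and K. Nishihara, \emph{Large-time behaviors
of solutions to an inflow problem in the half space for a one-dimensional
system of compressible viscous gas}, Comm. Math. Phys. 222 (2001), 449--474.

\bibitem[MeZ]{MeZ} G. M\'etivier and K. Zumbrun, \emph{Large viscous
boundary layers for noncharacteristic nonlinear hyperbolic problems},
Mem. Amer. Math. Soc. 175 (2005), no. 826.

\bibitem[NZ]{NZ} T. Nguyen and K. Zumbrun, \emph{Long-time stability of
large-amplitude noncharacteristic boundary layers for hyperbolic--parabolic
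systems}, arXiv:0804.1345.

\bibitem[PW]{PW} R. Pego and M. Weinstein, \emph{Eigenvalues, and
instabilities of solitary waves}, Philos. Trans. Roy. Soc. London Ser. A 340
(1992), 47--94.

\bibitem[PZ]{PZ} R. Plaza and K. Zumbrun, \emph{An Evans function approach
to spectral stability of small-amplitude shock profiles}, Discrete Contin.
Dyn. Syst. 10 (2004), 885--924.

\bibitem[SZ]{SZ} D. Serre and K. Zumbrun, \emph{Boundary layer stability in
real vanishing viscosity limit}, Comm. Math. Phys. 221 (2001), 267--292.

\bibitem[VY]{VY} A. Vasseur and L. Yao, \emph{Nonlinear stability of viscous
shock wave to one-dimensional compressible isentropic Navier--Stokes
equations with density dependent viscous coefficient}, Commun. Math. Sci. 14
(2016), 2215--2228.

\end{thebibliography}
\end{document}
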